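\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Averaging Processes for Group Schemes]
{Averaging Processes for Group Schemes over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\D}{\boldsymbol{\Delta}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wav}{\operatorname{wav}}

\begin{document}

\begin{abstract}
Yekutieli constructed a symmetric and simplicial weighted average for
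sections of torsors under unipotent groups over a field of
characteristic $0$. We prove that a smooth finitely presented group
scheme over any commutative ring has such an averaging process if and
only if it is affine with split unipotent fibers. We also determine all
algebraic groups over a perfect field, reduced or not, that have one,
and we decide when the process can be functorial in the group.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\K$ be a commutative ring and $G$ a group scheme over $\K$. For
$q \geq 0$ put
\[ \D^q := \Spec \K[t_0, \ldots, t_q] / (t_0 + \cdots + t_q - 1) . \]
An {\em averaging process} for $G$ takes a $G$-torsor $Z$ over a
$\K$-scheme $X$, together with $X$-morphisms
$f_0, \ldots, f_q : Y \to Z$, and returns an $X$-morphism
\[ \wav(f_0, \ldots, f_q) : \D^q \times Y \to Z . \]
It must be symmetric, simplicial and functorial in $(X, Y, Z)$, and it
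must satisfy $\wav(f_0) = f_0$; see Definition \ref{dfn:process}.
Yekutieli \cite[Theorem 0.1]{Ye} constructed such a process when $\K$ is
a field of characteristic $0$ and $G$ is unipotent. The main theorem of
this paper drops all assumptions on $\K$, and supplies the converse.

\begin{thm} \label{thm:main}
Let $G$ be a smooth group scheme of finite presentation over a
commutative ring $\K$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $G$ has an averaging process.
\item[(ii)] $G$ is contractible.
\item[(iii)] $G$ is affine, and each fiber of $G \to \Spec \K$ is a split
unipotent group.
\end{enumerate}
\end{thm}

``Contractible'' means that there is a morphism of $\K$-schemes
$h : \A^1 \times G \to G$ with $h(0, g) = e$ and $h(1, g) = g$.
``Split unipotent'' refers to a group over a field that is an iterated
extension of copies of $\Ga$. Over a perfect field this is the same as
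smooth, connected and unipotent. Theorem \ref{thm:main} is proved in
Section \ref{sec:smooth}. There we also show that the affineness in (iii)
does not follow from the condition on the fibers, and that $\Spec \K$
cannot be replaced by an arbitrary scheme. As an application, simplicial
sections of torsors become available in positive and mixed characteristic
(Corollary \ref{cor:sections}).

One may ask whether (i) and (ii) stay equivalent without smoothness.
Over a field, this happens exactly when the field is perfect.

\begin{thm} \label{thm:fields}
Let $\K$ be a field.
\begin{enumerate}
\item Suppose $\K$ is perfect. A group scheme $G$ of finite type over $\K$
has an averaging process iff it is contractible, iff $G_{\mathrm{red}}$ is
connected and unipotent.
\item Suppose $\K$ is imperfect. Then there is a contractible commutative
unipotent group scheme of finite type over $\K$ with no averaging process.
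\end{enumerate}
\end{thm}

Thus $\mu_p$ and the Frobenius kernels of $\mathrm{GL}_n$ have averaging
processes, although they are not unipotent. We do not have a criterion to
replace contractibility for non-smooth groups over imperfect fields.

The process of \cite{Ye} has one more property: it commutes with
homomorphisms of groups. The next theorem gives the exact range of this
property. Its first part contains \cite[Theorem 0.1]{Ye}.

\begin{thm} \label{thm:functorial}
Consider the smooth affine group schemes over $\K$ with split unipotent
fibers.
\begin{enumerate}
\item If $\K$ is a $\mathbb{Q}$-algebra, they have averaging processes that
are functorial in $G$.
\item If such a group $G$ has a nontrivial geometric fiber $G_k$ of
positive characteristic, then no averaging process for $G$ commutes with
all endomorphisms of $G_k$.
\item If $\K$ is a field of characteristic $0$, then any two families of
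averaging processes that are functorial in $G$ agree on groups of
nilpotency class at most $4$. This fails for class $5$.
\end{enumerate}
\end{thm}

Here is how the proofs relate to earlier work. The barycenter $b$ of
weighted points $g_i$ in a simply connected nilpotent Lie group goes back
to Buser and Karcher \cite[8.1]{BK}. It is the solution of
$\sum t_i \log(g_i b^{-1}) = 0$. In suitable coordinates this equation is
triangular, as is exploited by Clausel et al.\ \cite{CD}. In Section
\ref{sec:equation} we borrow this idea, and note that any triangular
coordinate system can take the place of the logarithm.

Over a general ring there are no such coordinates. A group as in (iii) is
an affine space when $\K$ is a discrete valuation ring \cite{Wa}, but in
general it need not be one, even locally (Example \ref{exa:cusp}). We
therefore let $G$ act on a scheme $P$ of ``measures of mass $1$'' on $G$,
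and prove that $P \to P/G$ is a trivial torsor. The quotient is affine
because $P$ carries a tautological total integral in the sense of Doi
\cite{Do}; compare Schneider's affineness criterion \cite{Sc}. The torsor
is then trivial by a property of affine fibrations due to Asanuma \cite{As}.
For Noetherian $\K$ the implication (iii) $\Rightarrow$ (ii) already follows
from \cite{As}. A fiberwise criterion for the weaker, motivic notion of
contractibility is given in \cite{DMO}.

\section{Averages Defined by an Equation}
\label{sec:equation}

Schemes, morphisms and products are over $\K$ unless we say otherwise.
Points in formulas have values in an arbitrary $\K$-algebra. Write
$[q] := \{0, \ldots, q\}$. A function $\alpha : [m] \to [q]$ induces a
morphism $\alpha_* : \D^m \to \D^q$, with
$(\alpha_* t)_j = \sum_{\alpha(i) = j} t_i$. For a sequence
$\bs{f} = (f_0, \ldots, f_q)$ we let
$\bs{f}\alpha := (f_{\alpha(0)}, \ldots, f_{\alpha(m)})$.

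\begin{dfn} \label{dfn:process}
An {\em averaging process} for $G$ consists of functions
\[ \wav : \Hom_X(Y, Z)^{q+1} \to \Hom_X(\D^q \times Y, Z), \]
one for each $q \geq 0$, scheme $X$, left $G$-torsor $Z$ over $X$ and
$X$-scheme $Y$, with these properties.
\begin{enumerate}
\item The equality
$\wav(\bs{f}\alpha) = \wav(\bs{f}) \circ (\alpha_* \times 1)$
holds when $\alpha$ is a permutation (the process is {\em symmetric}), and
when $\alpha$ preserves order (it is {\em simplicial}).
\item Let $u : Z \to Z'$ be an equivariant morphism of $G$-torsors lying
over a morphism $X \to X'$, and let $v : Y' \to Y$ be a morphism of
$X'$-schemes. Then
$\wav(u \circ \bs{f} \circ v) = u \circ \wav(\bs{f}) \circ (1 \times v)$.
\item For $q = 0$ the function $\wav$ is the identity.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:w}
Averaging processes for $G$ correspond bijectively to families of morphisms
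$w_q : \D^q \times G^{q+1} \to G$ such that:
\begin{enumerate}
\item[(a)] $w_0(1; g) = g$;
\item[(b)] $w_q(\alpha_* t; \bs{g}) = w_m(t; \bs{g}\alpha)$ for every
function $\alpha : [m] \to [q]$;
\item[(c)] $w_q(t; g_0 c, \ldots, g_q c) = w_q(t; \bs{g}) \, c$ for every
point $c$ of $G$.
\end{enumerate}
A group with an averaging process is contractible.
\end{lem}

\begin{proof}
Given $\wav$, take $X = \Spec \K$, $Z = G$ and $Y = G^{q+1}$, and let $w_q$
be the average of the projections. Then (a) is clear. Property (b) holds
because every $\alpha$ is a permutation followed by an order preserving
function. For $c \in G(X)$, apply (2) to the two equivariant morphisms
$G \times X \to G$ that send $(g, x)$ to $g$ and to $g \, c(x)$. This
gives (c).

Conversely, suppose the $w_q$ are given. For a sequence $\bs{f}$ choose
any $z \in \Hom_X(Y, Z)$, for instance $z = f_0$. Write $f_i = g_i \cdot z$
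and put $\wav(\bs{f}) := w_q(-; \bs{g}) \cdot z$. By (c) this is independent
of $z$, and properties (1)--(3) follow. Property (2) forces this formula,
so the two constructions are mutually inverse.

Finally, (a) and (b) show that
\begin{equation} \label{eqn:h}
h(s, g) := w_1(1 - s, s; e, g)
\end{equation}
is a contraction, and that $h(s, e) = e$.
\end{proof}

We shall often omit the index $q$. Let $G$ be a group over a field $k$. An
isomorphism of schemes $x = (x_1, \ldots, x_n) : G \to \A^n_k$ with
$x(e) = 0$ is called {\em triangular} if
\[ x_j(g c) = x_j(c) + P_j\bigl(g; x_1(c), \ldots, x_{j-1}(c)\bigr) , \]
where the $P_j$ are polynomials with coefficients in $\OO(G)$.

\begin{lem} \label{lem:triangular}
Let $G$ be a split unipotent group over a field $k$.
\begin{enumerate}
\item Every $G$-torsor over an affine $k$-scheme is trivial.
\item There is a triangular isomorphism $x : G \to \A^n_k$.
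\item Let $x$ be triangular, and let $\mu : \OO(G) \to k$ be a linear map
with $\mu(1) = 1$. Then $c \mapsto \bigl(\mu(x_j(- \cdot c))\bigr)_j$ is an
isomorphism $G \to \A^n_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction from the case $G = \Ga$.

For (2), choose subgroups $G = G_0 \supset \cdots \supset G_n = 1$ and
quotient homomorphisms $\chi_j : G_{j-1} \to \Ga$ with kernels $G_j$. By
(1), $\chi_j$ has a section $\sigma_j$ as a morphism of schemes, and we may
assume $\sigma_j(0) = e$. The formula
$g = \sigma_1(x_1(g)) \cdots \sigma_n(x_n(g))$ defines an isomorphism $x$.
It satisfies $x_j(g s) = x_j(g) + \chi_j(s)$ for $s \in G_{j-1}$. Now write
$c = c' s$ with $c' = \sigma_1(x_1(c)) \cdots \sigma_{j-1}(x_{j-1}(c))$. Then
$x_j(g c) = x_j(g c') + x_j(c)$, as required.

In the coordinates $x$, the $j$-th component of the morphism in (3) is
$x_j$ plus a polynomial in $x_1, \ldots, x_{j-1}$. Such a morphism is
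invertible.
\end{proof}

By a {\em module scheme} we mean a scheme $V$ such that $V(R)$ is an
$R$-module, functorially in the $\K$-algebra $R$.

\begin{lem} \label{lem:equation}
Let $G$ be a group scheme and $V$ a module scheme, both flat and of finite
presentation. Let $L : G \to V$ be a morphism with $L(e) = 0$. Assume that
\[ \Phi_{t, \bs{g}} : G_k \to V_k, \qquad
c \mapsto \sum\nolimits_i t_i L(g_i c), \]
is an isomorphism for each algebraically closed field $k$ over $\K$, each
$q$, and each $(t, \bs{g}) \in (\D^q \times G^{q+1})(k)$. Then the equation
\begin{equation} \label{eqn:bary}
\sum\nolimits_i t_i L(g_i b^{-1}) = 0
\end{equation}
has a unique solution $b = w(t; \bs{g})$, and $w$ is an averaging process.
\end{lem}

\begin{proof}
Let $(t, \bs{g})$ have values in any $\K$-algebra $R$. The morphism
$\Phi_{t, \bs{g}} : G_R \to V_R$ is an isomorphism on geometric fibers, and
hence an isomorphism \cite[17.9.5]{EGA}. So the solution exists, is unique,
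and is functorial in $R$. For $q = 0$ it is $g_0$. The two sides of (b)
solve the same equation, and so do the two sides of (c).
\end{proof}

Lemmas \ref{lem:triangular} and \ref{lem:equation}, with $L = x$, already
give an explicit averaging process for a split unipotent group over any
field.

\section{Smooth Group Schemes}
\label{sec:smooth}

We first work out the consequences of contractibility.

\begin{lem} \label{lem:fiber}
A smooth contractible group $G$ of finite type over a field $k$ is split
unipotent.
\end{lem}

\begin{proof}
Assume first that $k$ is algebraically closed. Every point of $G(k)$ is
joined to $e$ by a morphism $\A^1 \to G$. So $G$ is connected and has no
nonzero abelian variety as a quotient. By Chevalley's structure theorem it
is affine.

Next comes the classical fixed point argument of P. A. Smith. Let $\ell$ be
a prime invertible in $k$. Homotopy invariance of \'etale cohomology gives
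$H^i(G, \mathbb{F}_\ell) = 0$ for $i > 0$. Suppose $G(k)$ has a subgroup
$C$ of order $\ell$. The Hochschild--Serre spectral sequence of
$G \to G/C$ then gives
$H^i(G/C, \mathbb{F}_\ell) \cong H^i(C, \mathbb{F}_\ell) \neq 0$ for all $i$.
This is impossible for $i > 2 \dim G$. Hence $G$ contains no nontrivial
torus, and it is unipotent.

For general $k$ we now know that $G$ is connected and unipotent. By
\cite[Theorem B.3.4]{CGP} it has a split normal subgroup $N$, whose
formation commutes with separable field extensions, such that every
morphism $\A^1 \to G/N$ is constant. We may assume $k$ is separably closed.
The contraction shows that $G(k)$ maps to the identity of $G/N$. Since
$G(k)$ is dense, $G = N$.
\end{proof}

\begin{lem} \label{lem:affine}
A smooth contractible group scheme $G$ of finite presentation over $\K$ is
affine.
\end{lem}

\begin{proof}
The group and its contraction descend to a finitely generated subring, so
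assume $\K$ is finitely generated over $\mathbb{Z}$. The normalization of
$\K_{\mathrm{red}}$ is finite over $\K$, and a scheme with a finite
surjective cover by an affine scheme is affine. So we may assume that $\K$
is a normal Noetherian domain.

The fibers of $G$ are connected and unipotent by Lemma \ref{lem:fiber}. A
smooth group scheme with connected affine fibers over a normal Noetherian
base is quasi-affine \cite[VII.2.2]{Ra}. Thus $G$ is open in
$\bar{G} := \Spec \OO(G)$.

For a flat $\K$-scheme $T$ one has
$\OO(T \times G) = \OO(T \times \bar{G})$, by flat base change. Hence any
morphism $T \times G \to \bar{G}$ extends uniquely to $T \times \bar{G}$.
It follows that left translation extends to an action of $G$ on $\bar{G}$,
and that the contraction extends to a contraction of $\bar{G}$ to $e$. In
particular each geometric fiber $\bar{G}_k$ is connected.

The open orbit $G_k \subset \bar{G}_k$ is also closed, by the argument of
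Kostant and Rosenlicht. Namely, let $C$ be its reduced closure, and let
$I \subset \OO(C)$ be the radical ideal of $C \setminus G_k$. This is a
nonzero rational representation of the unipotent group $G_k$, so it
contains a nonzero invariant function. Such a function is constant on the
dense orbit, and therefore $I$ is the unit ideal.

We conclude that $G_k = \bar{G}_k$ for all $k$, so $G = \bar{G}$.
\end{proof}

We turn to the construction of averages. The next lemma is a consequence of
Asanuma's structure theorem \cite[Theorem 3.4]{As}; we include a direct
proof.

\begin{lem} \label{lem:section}
Let $B$ be a smooth algebra over a ring $R$. If every fiber of
$\Spec B \to \Spec R$ is an affine space over the residue field, then there
is an $R$-algebra homomorphism $B \to R$.
\end{lem}

\begin{proof}
The dimension $n$ of the fibers is locally constant, and we may assume it is
constant. An isomorphism of the fiber at $\mathfrak{p}$ with $\A^n$ is
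defined over $(R/I)_f$, for some finitely generated ideal
$I \subset \mathfrak{p}$ and some $f \notin \mathfrak{p}$. Finitely many of
the sets $\Spec (R/I)_f$ cover $\Spec R$, by compactness of the constructible
topology. The smooth algebra $B$, these isomorphisms, and the covering
property all descend to a finitely generated subring
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}. So we may assume $R$ is Noetherian, and
by Noetherian induction that the lemma holds over all proper quotients of $R$.

Sections lift across nilpotent ideals by smoothness, so we may also assume
$R$ is reduced and nonzero. Then $B_f = R_f[x_1, \ldots, x_n]$ for some
non-zero-divisor $f$. Write a finite set of generators of $B$ as
polynomials $F_i \in R_f[x]$.

There is a section over $R/(f)$. By smoothness it lifts to a homomorphism
$B \to \widehat{R}$, where $\widehat{R}$ is the $f$-adic completion. Let
$\xi \in (\widehat{R}_f)^n$ be the image of $x$, so that
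$F_i(\xi) \in \widehat{R}$. By Taylor expansion, if $N$ is large then
$F_i(\eta) \in \widehat{R}$ for all $i$ and all
$\eta \in \xi + f^N \widehat{R}^n$. The map
$R_f / R \to \widehat{R}_f / \widehat{R}$ is bijective. By its surjectivity
we can choose such an $\eta$ in $(R_f)^n$, and by its injectivity
$F_i(\eta) \in R$. Evaluation at $\eta$ is the required homomorphism.
\end{proof}

For the next three lemmas assume that $G$ is smooth and satisfies condition
(iii) of Theorem \ref{thm:main}. Let $H := \OO(G)$, with antipode $S$. Define
\[ A := \operatorname{Sym}_{\K}(H) / (1_H - 1), \qquad P := \Spec A , \]
where $1_H$ is placed in degree $1$. Let $\phi : H \to A$ be the canonical
linear map. Thus $P(R)$ is the set of $R$-linear maps
$\mu : R \otimes H \to R$ with $\mu(1) = 1$. Examples are the evaluations
$\delta_g$ at points $g \in G(R)$. The group $G$ acts on $P$ from the right by
\[ (\mu \cdot c)(f) := \mu(f(- \cdot c)) , \]
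and $\delta_g \cdot c = \delta_{g c}$. In Sweedler's notation, the coaction
$\rho : A \to A \otimes H$ is given by
$\rho(\phi(f)) = \sum \phi(f_{(1)}) \otimes f_{(2)}$.

\begin{lem} \label{lem:free}
The action of $G$ on $P$ is free.
\end{lem}

\begin{proof}
Let $k$ be a field and $\mu \in P(k)$. By Lemma \ref{lem:triangular}(3), the
orbit morphism $G_k \to P_k$ of $\mu$, followed by evaluation on triangular
coordinates, is an isomorphism. So the stabilizer scheme of $\mu$ is
trivial. Thus the universal stabilizer is a $P$-group scheme of finite type
with trivial fibers. It is unramified, so its unit section is a surjective
open immersion.
\end{proof}

\begin{lem} \label{lem:quotient}
The fppf quotient $Q := P/G$ is an affine scheme, and $P \to Q$ is a
$G$-torsor.
\end{lem}

\begin{proof}
The quotient by a free action of a flat finitely presented group is an
algebraic space, and the projection is a torsor \cite[Tag 06PH]{St}. The
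space $Q$ is quasi-compact. Its diagonal is affine, because
$P \times G \to P \times P$ is.

By descent, a quasi-coherent sheaf on $Q$ is an $A$-module $M$ with an
$H$-coaction $\rho(m) = \sum m_{(0)} \otimes m_{(1)}$ that satisfies
$\rho(a m) = \rho(a) \rho(m)$. Its global sections are the invariants $M^G$.
Following Doi \cite{Do}, put
\[ E(m) := \sum \phi(S m_{(1)}) \, m_{(0)} . \]
Then
\[ \rho(E(m)) = \sum \phi(S m_{(3)}) \, m_{(0)} \otimes m_{(1)} S m_{(2)}
= E(m) \otimes 1 . \]
Also $E(m) = m$ for $m \in M^G$, since $\phi(1) = 1$. So $E$ is a projection
of $M$ onto $M^G$, and it is natural in $M$. Therefore $\Gamma(Q, -)$ is
exact on quasi-coherent sheaves.

An extension of $\OO_Q$ by a quasi-coherent sheaf $\mathcal{M}$ is
quasi-coherent, and so it splits. Thus $H^1(Q, \mathcal{M}) = 0$ for all such
$\mathcal{M}$. A quasi-compact quasi-separated algebraic space with this
property is an affine scheme \cite[Tag 07V6]{St}.
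\end{proof}

\begin{lem} \label{lem:bary}
There is a morphism $b : P \to G$ with $b(\mu \cdot c) = b(\mu) \, c$ and
$b(\delta_g) = g$.
\end{lem}

\begin{proof}
The torsor $\pi : P \to Q$ is a smooth morphism of affine schemes. Its fibers
are affine spaces, by Lemma \ref{lem:triangular}. So it has a section $s$, by
Lemma \ref{lem:section}. Define $b_0 : P \to G$ by
$\mu = s(\pi(\mu)) \cdot b_0(\mu)$. This morphism is equivariant, and
$b := b_0(\delta_e)^{-1} \, b_0$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The implication (i) $\Rightarrow$ (ii) is in Lemma \ref{lem:w}, and
(ii) $\Rightarrow$ (iii) is Lemmas \ref{lem:fiber} and \ref{lem:affine}.
Assume (iii), take $b$ as in Lemma \ref{lem:bary}, and define
\[ w_q(t; \bs{g}) := b\bigl(t_0 \delta_{g_0} + \cdots + t_q \delta_{g_q}\bigr) . \]
Conditions (a) and (c) of Lemma \ref{lem:w} are the two properties of $b$.
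The two sides of (b) are values of $b$ at the same point of $P$.
\end{proof}

\begin{cor} \label{cor:sections}
Let $G$ be the inverse limit of a sequence $\cdots \to G_1 \to G_0 = 1$ of
smooth surjective homomorphisms of affine group schemes over $\K$, whose
kernels have split unipotent fibers. Then $G$ has an averaging process.
Hence, if a $G$-torsor $Z \to X$ has sections $\sigma_i$ over the members
$U_i$ of a finite open covering, the morphisms
\[ \wav(\sigma_{i_0}, \ldots, \sigma_{i_q}) :
\D^q \times (U_{i_0} \cap \cdots \cap U_{i_q}) \to Z \]
form a simplicial section in the sense of \cite[Section 2]{Ye}.
\end{cor}

\begin{proof}
Let $P_j$ be the scheme $P$ of the group $G_j$. Suppose
$b_{j-1} : P_{j-1} \to G_{j-1}$ has been chosen as in Lemma \ref{lem:bary}.
The fiber over $e$ of the composite $P_j \to P_{j-1} \to G_{j-1}$ is a torsor
over $P_j / G_j$ under the kernel of $G_j \to G_{j-1}$. It has a section, by
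Lemmas \ref{lem:triangular} and \ref{lem:section}. Using this section in the
proof of Lemma \ref{lem:bary}, we get a morphism $b_j$ lying over $b_{j-1}$.
The resulting processes pass to the limit. The last assertion follows from
Definition \ref{dfn:process}.
\end{proof}

In the following examples $k$ is an algebraically closed field of
characteristic $p > 0$.

\begin{exa} \label{exa:cusp}
Let $\K = k[s^2, s^3]$. Patch the group $\Ga$ over $k[s]$ with the group
$\Ga$ over $k$, along the automorphism $x \mapsto x + s x^p$ over
$k[s]/(s^2)$. Milnor patching gives a smooth affine $\K$-group $G$ with
fibers $\Ga$, and with
\[ \OO(G) = k[x + s x^p] + s^2 k[s, x] . \]
The underlying scheme is a standard example of a fibration that is not an
affine line near the cusp. Indeed, a coordinate would have degree $1$ in $x$,
and modulo $s^2$ it would generate $k[x + s x^p]$. Theorem \ref{thm:main}
applies to $G$ nonetheless.
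\end{exa}

\begin{exa}
Let $\K = k[u, v]$, and let $G' \subset \Ga^3$ be the smooth subgroup
$z^p - z = u x + v y$. Its fiber at the origin is
$\Ga^2 \times \mathbb{Z}/p$, and its other fibers are $\Ga^2$. Removing the
non-identity components over the origin, we get an open subgroup $G$ with
all fibers $\Ga^2$. The removed set has codimension $2$, so $G$ is not
affine. Hence $G$ has no averaging process.
\end{exa}

\begin{exa}
Let $C$ be an elliptic curve over $k$, and let $(c_{ij})$ be a cocycle with
nonzero class in $H^1(C, \OO_C)$. Glue copies of $\Ga^2$ by
$(x, y) \mapsto (x, y + c_{ij}(x^p - x))$. The result is a smooth group $G$,
affine over $C$, with split unipotent fibers. The coordinate $x$ of any
global section is a constant satisfying $x^p = x$. So the sections $(0, 0)$
and $(1, 0)$ cannot be joined by a $C$-morphism $\A^1_C \to G$, and $G$ has no
averaging process.
\end{exa}

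\section{Groups That Are Not Smooth}
\label{sec:nonsmooth}

In this section $\K$ is a field. Algebraic groups in characteristic $0$ are
smooth, so we assume that $\K$ has characteristic $p > 0$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:fields}(1)}]
Since $\K$ is perfect, $U := G_{\mathrm{red}}$ is a smooth subgroup. An
averaging process gives a contraction of $G$, and a contraction of $G$
restricts to $U$. In that case $U$ is connected and unipotent by Lemma
\ref{lem:fiber}.

Conversely, assume $U$ is connected and unipotent, hence split. The
homogeneous space $D := U \backslash G$ is a finite scheme with one point.
Over a perfect field, the completed local ring of a homogeneous space at its
base point is a power series ring modulo $p$-power powers of some of the
variables (\cite[III, \S 3, no.\ 6]{DG}, \cite[VII$_{\mathrm{B}}$, \S 5]{SGA}).
So
\[ D \cong \Spec \K[y_1, \ldots, y_m] /
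\bigl(y_1^{p^{n_1}}, \ldots, y_m^{p^{n_m}}\bigr) . \]
This makes $D$ a module subscheme of $\A^m$.

The $U$-torsor $\pi : G \to D$ is trivial by Lemma \ref{lem:triangular}, so
$G$ is affine. Extend triangular coordinates of $U$ to a morphism
$x : G \to \A^n$, and let $L := (x, \pi) : G \to \A^n \times D$.

We check the hypothesis of Lemma \ref{lem:equation}. Points $g_i \in G(k)$ lie
in $U(k)$, so $\sum t_i \pi(g_i c) = \pi(c)$. Thus $\Phi_{t, \bs{g}}$ is a
morphism of flat $D_k$-schemes of finite type. Over the unique point of $D_k$
it is the morphism $U_k \to \A^n_k$, $c \mapsto \sum t_i x(g_i c)$. This is an
isomorphism by Lemma \ref{lem:triangular}(3). Therefore $\Phi_{t, \bs{g}}$ is
an isomorphism \cite[17.9.5]{EGA}.
\end{proof}

Now assume $\K$ is imperfect. Let $W$ be the group of Witt vectors of length
$2$, with addition
\[ (u, u') + (v, v') = (u + v, \ u' + v' + C(u, v)), \qquad
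C(u, v) := \frac{u^p + v^p - (u + v)^p}{p} . \]
It has endomorphisms $[\lambda](u, u') := (\lambda u, \lambda^p u')$ and
$F(u, u') := (u^p, u'^p)$. Note that $p \cdot (u, u') = (0, u^p)$.

Choose $N = p^r \geq (2p + 1)^2$, and an element $a$ of the algebraic closure
with $a^N \in \K \setminus \K^p$. Let $b := a^{2p+1}$. Since
$[\K(a) : \K] = N$, the monomials $a^i b^j$ with $0 \leq i, j \leq 2p$ are
linearly independent over $\K$. Define a $\K$-subgroup of $W^3$ by
\[ G := \bigl\{ (\xi, \eta, \zeta) \ : \
F^r \zeta = [a^N] F^r \xi + [b^N] F^r \eta \bigr\} . \]
It is stable under the diagonal action of the endomorphisms $[\lambda]$, so it
is contractible. Over $\K(a)$ it contains the points
$(\xi, \eta, [a]\xi + [b]\eta)$.

\begin{lem} \label{lem:additive}
If $G$ has an averaging process, then there are morphisms
$\varphi_q : \D^q \times W^{q+1} \to W$ that satisfy conditions \textup{(a)}
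and \textup{(b)} of Lemma \textup{\ref{lem:w}}, and are additive on $W^{q+1}$.
\end{lem}

\begin{proof}
Extend the three components of $w_q$ to $\K$-morphisms
$E_1, E_2, E_3 : \D^q \times (W^3)^{q+1} \to W$. We write them as
$E_m(\bs{\xi}, \bs{\eta}, \bs{\zeta})$, suppressing $t$. Over $\K(a)$ we have
\begin{equation} \label{eqn:E}
E_3 = [a] E_1 + [b] E_2 \qquad \text{at } \
(\bs{\xi}, \bs{\eta}, [a]\bs{\xi} + [b]\bs{\eta}) .
\end{equation}
Indeed this holds after applying $F^r$, and the variables
$(t, \bs{\xi}, \bs{\eta})$ range over a reduced scheme.

Give the two coordinates of $W$ the weights $1$ and $p$, and give $t$ the
weight $0$. The {\em principal part} of a $W$-valued polynomial map is obtained
by keeping the terms of weight $1$ in its first coordinate, and those of weight
$p$ in its second. The $E_m$ have no terms of weight $0$, since
$w_q(t; 0, \ldots, 0) = 0$. As $C$ is homogeneous of degree $p$, the identity
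\eqref{eqn:E} remains true when the $E_m$ are replaced by their principal
parts. We make this replacement. Now each $E_m$ commutes with $[\lambda]$.

When expanded formally, both sides of \eqref{eqn:E} now have degree at most
$2p$ in $a$ and in $b$. So \eqref{eqn:E} holds with $a$ and $b$ regarded as
indeterminates. Substitute $[a^{-1}]\bs{\xi}$ for $\bs{\xi}$ and
$[b^{-1}]\bs{\eta}$ for $\bs{\eta}$. Writing
$\bs{\sigma} := \bs{\xi} + \bs{\eta}$, we obtain
\[ E_3([a^{-1}]\bs{\xi}, [b^{-1}]\bs{\eta}, \bs{\sigma}) =
E_1(\bs{\xi}, [a/b]\bs{\eta}, [a]\bs{\sigma}) +
E_2([b/a]\bs{\xi}, \bs{\eta}, [b]\bs{\sigma}) . \]
The first coordinates of these three terms involve, besides $1$, only the
Laurent monomials in the respective sets $\{a^{-1}, b^{-1}\}$, $\{a/b, a\}$ and
$\{b/a, b\}$. These sets are disjoint. So the three first coordinates are
independent of $a$ and $b$, and hence so is the carry $C$ in the sum on the
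right. We may therefore take constant terms in $a$ and $b$, coordinate by
coordinate. The result is
\[ E_3(0, 0, \bs{\xi} + \bs{\eta}) = E_1(\bs{\xi}, 0, 0) + E_2(0, \bs{\eta}, 0) . \]
Setting $\bs{\xi} = 0$ or $\bs{\eta} = 0$ shows that the three maps occurring
here coincide. Thus $\varphi_q(t; \bs{\xi}) := E_1(\bs{\xi}, 0, 0)$ is additive.

The morphism $\varphi_q$ can be recovered from $w_q$ as follows. Evaluate the
first component of $w_q$ at the points $(\xi_i, 0, [a]\xi_i)$, and take the
principal part. Then apply to the coefficients the $\K$-linear map
$\K(a) \to \K$ that fixes $1$ and kills $a, \ldots, a^{N-1}$. These operations
commute with the substitutions $t \mapsto \alpha_* t$ and
$\bs{\xi} \mapsto \bs{\xi}\alpha$. So the $\varphi_q$ inherit (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:fields}(2)}]
Suppose the group $G$ above has an averaging process. Take $\varphi_q$ as in
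Lemma \ref{lem:additive}, and put $\psi(s, \xi) := \varphi_1(1 - s, s; 0, \xi)$.
For $t = (1 - s - s', s, s')$, condition (b) and additivity give
\[ \psi(s + s', \xi) = \varphi_2(t; 0, \xi, \xi) =
\varphi_2(t; 0, \xi, 0) + \varphi_2(t; 0, 0, \xi) =
\psi(s, \xi) + \psi(s', \xi) . \]
Since $\psi(1, \xi) = \xi$, we get $p \cdot \xi = \psi(p, \xi) = \psi(0, \xi) = 0$.
This is false for $\xi = (1, 0)$.
\end{proof}

\section{Functoriality in the Group}
\label{sec:functorial}

A family of averaging processes $w_G$ is {\em functorial in $G$} if
\[ \theta(w_G(t; \bs{g})) = w_{G'}(t; \theta(g_0), \ldots, \theta(g_q)) \]
for every $\K$-algebra $R$ and every homomorphism $\theta : G_R \to G'_R$. By
the formula for $\wav$ in the proof of Lemma \ref{lem:w}, this amounts to
functoriality in $(G, X, Y, Z)$ as defined in \cite{Ye}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:functorial}(1)}]
We recall the construction of the logarithm. For $g \in G(R)$ let $T_g$ be the
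automorphism $f \mapsto f(- \cdot g)$ of $R \otimes \OO(G)$. We claim that
$T_g - 1$ is locally nilpotent. It is enough to treat the universal point, with
$R = \OO(G)$. By descending $G$ together with a contraction, and using Lemma
\ref{lem:fiber}, we may assume that $\K$ is Noetherian. If $\K$ is reduced, the
flat module $\OO(G) \otimes \OO(G)$ embeds in the finite product of its generic
fibers, where the claim holds by unipotence. The general case follows because
$T_g$ is $\K$-linear and the nilradical of $\K$ is nilpotent.

Thus $\log T_g$ is a well defined derivation. Composing it with evaluation at
$e$ gives a morphism $\log$ from $G$ to the vector bundle
$\operatorname{Lie}(G)$. By construction,
$\log \circ \, \theta = \mathrm{d}\theta \circ \log$ for every $\theta$ as above.

On a geometric fiber, $\log$ is the usual logarithm. The
Baker--Campbell--Hausdorff formula shows that it is triangular, in a basis
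adapted to the lower central series. By Lemmas \ref{lem:triangular}(3) and
\ref{lem:equation}, the choice $L = \log$ defines an averaging process
$\beta_G$. Applying $\mathrm{d}\theta$ to \eqref{eqn:bary} shows that it is
functorial in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:functorial}(2)}]
Let $p$ be the characteristic of $k$. Choose a surjective homomorphism
$\chi : G_k \to \Ga$, an embedding $\iota : \Ga \to G_k$, and a point
$g \in G(k)$ with $\chi(g) = 1$. The endomorphism
$\theta := \iota \circ (\chi^p - \chi)$ kills $g$. Suppose it commutes with the
process, and let $h$ be as in \eqref{eqn:h}. Then
$\theta(h(s, g)) = h(s, e) = e$. So the polynomial $\chi(h(s, g)) \in k[s]$ takes
values in $\mathbb{F}_p$, and is constant. But it equals $0$ at $s = 0$ and $1$
at $s = 1$.
\end{proof}

\begin{rem}
Even inner automorphisms can be an obstruction. Consider $\A^2_k$ with the group
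law $(x, z)(x', z') = (x + x', z + z' + x x'^p)$. The centralizer of $g = (1, 0)$
is defined by $x^p = x$. For a process commuting with conjugation by $g$, the path
$h(s, g)$ from $e$ to $g$ would stay in this centralizer, which is impossible.
\end{rem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:functorial}(3)}]
Let $w$ be a functorial family, and let $G$ have class at most $4$. We show that
$w_G = \beta_G$. By Zariski density it suffices to compare them at points
$g_i \in G(\K)$ with positive rational weights. By condition (b) we may repeat
points, and assume that all the weights $t_i$ are equal. By condition (c) we may
assume that $\beta_G(t; \bs{g}) = e$. This says that the elements
$y_i := \log g_i$ have sum $0$.

Apply functoriality to the free unipotent group of class $4$ on $q + 1$
generators. It shows that $\log w_G(t; \bs{g})$ is the value at
$(y_0, \ldots, y_q)$ of a symmetric Lie polynomial of degree at most $4$. Such a
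polynomial is a linear combination of sums
\begin{equation} \label{eqn:sums}
\sum\nolimits_{i_1, \ldots, i_r} M(y_{i_1}, \ldots, y_{i_r}) ,
\end{equation}
where $M$ is a Lie monomial in which each of its $r$ letters occurs. At first the
indices are required to be distinct. By inclusion and exclusion we may use sums
over unrestricted indices instead.

If some letter occurs just once in $M$, then \eqref{eqn:sums} vanishes because
$\sum y_i = 0$. Otherwise a nonzero $M$ has two letters, each occurring twice.
Then $M$ is a multiple of $[u, [v, [u, v]]] = [v, [u, [u, v]]]$. This changes sign
when $u$ and $v$ are exchanged, so again \eqref{eqn:sums} vanishes. Hence
$w_G(t; \bs{g}) = e$, as required.

For the second assertion, let $G$ be any unipotent group. Put
$y_i := \log(g_i \, \beta_G(t; \bs{g})^{-1})$ and
\[ w'_G(t; \bs{g}) := \exp \Bigl( \sum\nolimits_{i, j} t_i t_j \,
[y_i, [y_i, [y_j, [y_j, y_i]]]] \Bigr) \cdot \beta_G(t; \bs{g}) . \]
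This family satisfies (a)--(c) and is functorial in $G$. Take $G$ free of class
$5$, with Lie algebra generators $u$ and $v$. Evaluations at $\K$-points span the
dual of the space of polynomials of degree at most $3$ on the plane $\K u + \K v$.
So we can find points $y_i$ of this plane and scalars $t_i$ with
\[ \sum t_i = 1, \qquad \sum t_i y_i = 0, \qquad
\sum t_i y_i^{\otimes 2} = v^{\otimes 2}, \qquad
\sum t_i y_i^{\otimes 3} = u^{\otimes 3} . \]
For $g_i := \exp y_i$ we get $\beta_G(t; \bs{g}) = e$, whereas
$\log w'_G(t; \bs{g}) = [u, [u, [v, [v, u]]]] \neq 0$.
\end{proof}

\end{document}
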